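\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\SS{\mathcal{S}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\smdim}{smdim}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\Wid}{Wid}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\title{Shuffled mean dimension and small boundary property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homeomorphism of a compact metrizable space has the small boundary property if and only if its shuffled mean dimension is zero. This invariant is defined like mean dimension, except that the points of a pseudo-orbit may be listed in any order. Neither aperiodicity nor markers are assumed. As an application, we determine which aperiodic systems of zero mean dimension have the marker property.
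\end{abstract}

\maketitle

\section{Introduction}

By a \emph{dynamical system} $(X,T)$ we mean a homeomorphism $T$ of a nonempty compact metrizable space $X$. We fix a compatible metric $\rho\le 1$ on $X$. \emph{Mean dimension}, defined by Gromov \cite{G} and developed by Lindenstrauss and Weiss \cite{LW}, measures how fast the topological width of the set of orbit segments
\[
\{(x,Tx,\dots,T^{N-1}x):x\in X\}\subset X^N
\]
grows with $N$ (see Section \ref{sec:pre}). The system has the \emph{small boundary property} if $X$ has a basis of open sets whose boundaries are null for every invariant probability measure. This property forces the mean dimension to vanish \cite[Theorem 5.4]{LW}.

Lindenstrauss proved the converse for extensions of aperiodic minimal systems \cite[Theorem 6.2]{L}. More generally (see \cite{GLT}), it holds under the \emph{marker property}: for every $N$ there is an open set $U$ with $U\cap T^nU=\emptyset$ for $0<n<N$ whose translates cover $X$. Using the $\Z_p$-index, Tsukamoto, Tsutaya and Yoshinaga \cite{TTY} found an aperiodic system without this property, and Shi \cite{S1} found such systems of arbitrarily small mean dimension. It was still conjectured that aperiodicity and zero mean dimension imply the marker property, or equivalently the small boundary property (see \cite[Section 7]{S1}). Dranishnikov and Levin \cite{DL} disproved this with an aperiodic isometry. Thus the small boundary property can fail for three apparently unrelated reasons: positive mean dimension, continua of periodic points, and theorems of Borsuk--Ulam type.

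Meyerovitch \cite{M} introduced a dynamical dimension $\dim(X,T)$ and showed that it vanishes exactly when the small boundary property holds. Gutman, Pessil and Wang \cite{GPW} expressed it through information dimensions of invariant measures. These are the closest earlier results. They describe $\dim(X,T)$ by minimizing over covers or over metrics, and its positivity does not exhibit a family of orbits of large topological width. This suggests the following form of the conjecture.

\begin{problem}\label{prob}
Is there a space of orbit data whose width grows linearly whenever the small boundary property fails, and only then?
\end{problem}

In this paper we show that it suffices to forget the order of the points in a pseudo-orbit. For $\delta>0$, let $\SS_N(\delta)$ be the set of $(x_1,\dots,x_N)\in X^N$ for which there is a permutation $\pi$ of $\{1,\dots,N\}$ with
\[
\frac1N\sum_{i=1}^N\rho(Tx_i,x_{\pi(i)})\le\delta .
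\]
We define the \emph{shuffled mean dimension} by
\[
\smdim(X,T)=\sup_{\epsilon>0}\ \inf_{\delta>0}\ \limsup_{N\to\infty}\frac{\Widim_\epsilon \SS_N(\delta)}{N}.
\]
If $\pi$ is required to be $i\mapsto i+1 \bmod N$, one recovers mean dimension. This is a case of Li's theorem on sofic mean dimension \cite{Li}, and our definition is modelled on his. Our main result is the following.

\begin{thm}\label{main}
A dynamical system has the small boundary property if and only if its shuffled mean dimension is zero.
\end{thm}

So the three obstructions above are instances of a single one, which comes from Lebesgue's covering theorem. For example, the shuffled pseudo-orbits of the isometry in \cite{DL} have linearly growing width, although its orbit segments have bounded width. In the other direction, every system of zero shuffled mean dimension is an inverse limit of finite entropy systems and embeds in the shift on $[0,1]^\Z$. This follows by combining Theorem \ref{main} with \cite[Corollary 5.2]{GLT}, \cite[Theorem 5.1]{M} and \cite{S2}. We also obtain a criterion for markers.

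\begin{cor}\label{cor:intro}
An aperiodic system of zero mean dimension has the marker property if and only if its shuffled mean dimension is zero.
\end{cor}

The core of the proof is an exact min-max formula, valid for every acting group. For disjoint closed sets $A,B\subset X$, let $\kappa(A,B)$ be the infimum of the orbit capacities of closed sets separating them. Let $w(A,B)$ be the number of parameters per point needed to tell $A$ from $B$ in every coordinate of a shuffled pseudo-orbit. Precise definitions are in Sections \ref{sec:pre} and \ref{sec:shuffled}.

\begin{thm}\label{minmax}
Let a countable group act on a connected compact metrizable space $X$, preserving some probability measure. Then
\[
\kappa(A,B)=w(A,B)
\]
for all disjoint closed sets $A,B\subset X$. In particular, the action has the small boundary property if and only if its shuffled mean dimension is zero.
\end{thm}

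We now describe the proof, which has three steps.

Step 1. Suppose $\kappa(A,B)>c$. For any single test function, we find a path from $A$ to $B$ and a compensating point with the following property. A proportion $c$ of the points may move freely along the path, while the others rest at the compensating point, and the test is still passed.

Step 2. Almost invariance involves many tests at once, and the paths for different tests are unrelated. This is the main difficulty. We choose the points in rounds, each round answering the error accumulated so far, as in Blackwell's approachability theorem \cite{B}. The choice must depend continuously on the earlier rounds. We achieve this by switching paths for only a few points at a time. The outcome is a cube of dimension $cN$, which gives Theorem \ref{minmax}.

Step 3. For a general homeomorphism we pass to the factor formed by the connected components. Theorem \ref{minmax} applies over its periodic orbits, and Krieger's marker lemma applies away from them.

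Theorem \ref{main} concerns only the vanishing of $\smdim$. We do not settle the open question of whether zero mean dimension implies the small boundary property for free minimal actions of all amenable groups. See Section \ref{sec:open}.

Section \ref{sec:pre} fixes notation, and Section \ref{sec:shuffled} gives the basic properties of shuffled mean dimension. Steps 1 and 2 are carried out in Section \ref{sec:connected}, and Step 3 in Section \ref{sec:sbp}. Section \ref{sec:marker} treats the marker property, and Section \ref{sec:open} contains open problems.

\section{Preliminaries}\label{sec:pre}

\subsection{Mean dimension}
All polyhedra are finite. We give $X^N$ the metric $\max_i\rho(x_i,y_i)$. For compact $Y\subset X^N$, let $\Widim_\epsilon Y$ be the least dimension of a polyhedron admitting a continuous map from $Y$ whose fibers have diameter less than $\epsilon$. The empty set has width $0$. Then
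\[
\mdim(X,T)=\sup_{\epsilon>0}\lim_{N\to\infty}\frac1N\Widim_\epsilon\{(x,\dots,T^{N-1}x):x\in X\}.
\]
We use Lebesgue's covering theorem \cite{HW} in the following form.

\begin{lem}\label{lem:lebesgue}
Let $H$ be a continuous map from $[0,1]^n$ to a polyhedron $\Pi$. If no fiber of $H$ meets two opposite faces, then $\dim\Pi\ge n$.
\end{lem}

Indeed, a sufficiently fine open cover of $\Pi$ of order at most $\dim \Pi$ pulls back to a cover of the cube in which no member meets two opposite faces.

\subsection{Capacity and separators}
Let $\Prob(X)$ be the space of Borel probability measures with the weak$^*$ topology. As in \cite{EN,M}, we fix a nonempty closed convex set $P\subset\Prob(X)$. For a group action, $P$ is the set of invariant measures. The \emph{capacity} of a Borel set $C$ is $\Capa(C)=\sup_{\mu\in P}\mu(C)$, and $C$ is \emph{small} if $\Capa(C)=0$. The small boundary property of $(X,P)$ is defined as before.

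If $C$ is closed, then $\nu\mapsto\nu(C)$ is upper semicontinuous. By compactness of $P$, it follows that
\begin{equation}\label{eq:usc}
\Capa(C_n)\to\Capa\Big(\bigcap_n C_n\Big)
\end{equation}
for every decreasing sequence of closed sets $C_n$.

Let $A,B\subset X$ be disjoint closed sets. A \emph{separator} of $(A,B)$ is a continuous function $f:X\to[-1,1]$ with $f=-1$ on $A$ and $f=1$ on $B$. Put
\[
\kappa(A,B)=\inf_f\Capa(\{f=0\}),
\]
where $f$ runs over the separators. The next lemma is standard; compare \cite[Proposition 2.2]{KL}.

\begin{lem}\label{lem:sbp}
The pair $(X,P)$ has the small boundary property if and only if $\kappa(A,B)=0$ for all disjoint closed sets $A,B$.
\end{lem}
\begin{proof}
Assume the small boundary property. By compactness there is an open set $U\supset A$ with small boundary and $\overline U\cap B=\emptyset$. A truncated multiple of the signed distance to $\partial U$ is a separator with zero set $\partial U$. If $\partial U$ is empty, we use a locally constant separator.

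Conversely, let $A_1,B_1$ be disjoint closed sets. Given $A_n,B_n$, we use \eqref{eq:usc} to choose a separator $f$ of this pair and $0<s<1$ with $\Capa(\{|f|\le s\})<1/n$. Put $A_{n+1}=\{f\le -s\}$ and $B_{n+1}=\{f\ge s\}$. Their interiors contain $A_n$ and $B_n$ respectively. Hence $U=\bigcup A_n$ and $V=\bigcup B_n$ are disjoint open sets, and $X\setminus(U\cup V)$ is small. So $U$ has small boundary, contains $A_1$ and misses $B_1$.
\end{proof}

\subsection{Dynamical dimension}
For a finite open cover $\mathcal V$, let $\ord(\mathcal V,x)+1$ be the number of members containing $x$. Meyerovitch \cite{M} defined
\[
\dim(X,P)=\sup_{\mathcal U}\ \inf_{\mathcal V\succ\mathcal U}\ \sup_{\mu\in P}\int\ord(\mathcal V,x)\,d\mu(x),
\]
where $\mathcal U$ runs over finite open covers and $\mathcal V$ over their finite open refinements. He proved that $\dim(X,T)=\mdim(X,T)$ under the marker property \cite[Section 9]{M}. We need this only in Section \ref{sec:marker}.

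\section{Shuffled mean dimension}\label{sec:shuffled}

For a closed neighborhood $O$ of $P$ in $\Prob(X)$, put
\[
X^N[O]=\Big\{x\in X^N:\frac1N\sum_{i=1}^N\delta_{x_i}\in O\Big\},
\]
and define
\[
\smdim(X,P)=\sup_{\epsilon>0}\ \inf_O\ \limsup_{N\to\infty}\frac{\Widim_\epsilon X^N[O]}{N}.
\]
This does not depend on the metric $\rho$.

Suppose that $P$ consists of the invariant measures of a countable group $\Gamma$, and let $W$ be the Kantorovich metric on $\Prob(X)$. The sets
\[
\{\nu:W(g_*\nu,\nu)\le\delta\text{ for all }g\in F\},\qquad F\subset\Gamma\text{ finite},\ \delta>0,
\]
are closed neighborhoods of $P$ with intersection $P$, so they form a neighborhood base. For $\Gamma=\Z$ it suffices to take $F$ to consist of the generator. By Birkhoff's theorem on doubly stochastic matrices, an optimal coupling of two $N$-point empirical measures is given by a permutation. Thus the definition agrees with the one in the introduction.

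Let $A,B\subset X$ be disjoint closed sets and let $Y\subset X^N$ be compact. A continuous map $g$ on $Y$ \emph{distinguishes} $(A,B)$ if
\[
g(\{y\in Y:y_i\in A\})\cap g(\{y\in Y:y_i\in B\})=\emptyset\qquad(1\le i\le N).
\]
Let $\Wid_{A,B}Y$ be the least dimension of a polyhedron admitting such a map from $Y$, and put
\[
w(A,B)=\inf_O\ \limsup_{N\to\infty}\frac{\Wid_{A,B}X^N[O]}{N}.
\]

\begin{lem}\label{lem:easy}
The following statements hold.
\begin{itemize}
\item[(1)] $w(A,B)\le\kappa(A,B)$.
\item[(2)] $\smdim(X,P)=0$ if and only if $w(A,B)=0$ for all disjoint closed sets $A,B$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $c>\kappa(A,B)$. Choose a separator $f$ and $0<s<1$ with $\Capa(\{|f|\le s\})<c$. There is a closed neighborhood $O$ of $P$ in which every measure gives this set mass less than $c$. Let $h$ be the truncation of $f/s$ to $[-1,1]$. The map $x\mapsto(h(x_i))_i$ distinguishes $(A,B)$. It sends $X^N[O]$ into the $\lfloor cN\rfloor$-skeleton of the cube $[-1,1]^N$.

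(2) If $\epsilon\le\rho(A,B)$, then $\Wid_{A,B}\le\Widim_\epsilon$, so $w(A,B)\le\smdim(X,P)$. Conversely, cover $X$ by finitely many closed sets of diameter less than $\epsilon/2$, and let $(A_j,B_j)$ list the disjoint pairs among them. Any two points at distance at least $\epsilon$ lie in $A_j$ and $B_j$ for some $j$. Taking the product of distinguishing maps gives $\Widim_\epsilon Y\le\sum_j\Wid_{A_j,B_j}Y$ for all $Y$. This proves the claim.
\end{proof}

\begin{prop}\label{prop:compare}
Every dynamical system satisfies
\[
\mdim(X,T)\le\smdim(X,T)\le\dim(X,T).
\]
\end{prop}
\begin{proof}
Orbit segments of length $N\ge1/\delta$ belong to $\SS_N(\delta)$, which gives the first inequality.

Let $s>\dim(X,T)$ and $\epsilon>0$. Choose a finite open cover $\mathcal V=\{V_j\}$ of mesh less than $\epsilon$ with $\int\ord(\mathcal V,x)\,d\mu<s$ for all $\mu\in P$. Choose an open cover $\{V_j'\}$ with $\overline{V_j'}\subset V_j$. The function
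\[
o(x)=\#\{j:x\in\overline{V_j'}\}-1
\]
is upper semicontinuous and at most $\ord(\mathcal V,x)$. Hence $\int o\,d\nu<s$ on some closed neighborhood $O$ of $P$. The canonical map to the nerve of $\{V_j'\}$ has fibers of diameter less than $\epsilon$, and it sends $x$ into a simplex of dimension at most $o(x)$. Its $N$-th power sends $X^N[O]$ into a union of cells of dimension at most $sN$.
\end{proof}

\section{Connected spaces}\label{sec:connected}

In this section we prove Theorem \ref{minmax} for an arbitrary nonempty closed convex set $P$. We embed $X$ in the Hilbert cube $Q$, equipped with a metric whose balls are convex.

\begin{lem}\label{lem:path}
Let $0<c<\kappa(A,B)$ and $\eta>0$, and let $G\subset Q$ be an open neighborhood of $X$. Let $\varphi:Q\to\R$ be continuous, with $\int\varphi\,d\mu\le0$ for all $\mu\in P$. Then there are a point $z\in X$ and a path $\gamma:[0,1]\to G$ such that $\gamma(0)\in A$, $\gamma(1)\in B$ and
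\[
c\,\varphi(\gamma(s))+(1-c)\,\varphi(z)<\eta\qquad(0\le s\le1).
\]
\end{lem}
\begin{proof}
Let $z$ minimize $\varphi$ on $X$, and put $m=\varphi(z)\le0$. Define $t\ge0$ by $ct+(1-c)m=0$. It suffices to join $A$ to $B$ by a path in
\[
G'=\{y\in G:\varphi(y)<t+\eta\}.
\]
Suppose this is impossible. The path components of $G'$ are open, and $G'$ contains the compact set $F=\{x\in X:\varphi(x)\le t\}$. Let $F_A$ be the part of $F$ lying in components that meet $A$, and let $F_B=F\setminus F_A$. Then $A\cup F_A$ and $B\cup F_B$ are disjoint closed subsets of $X$. Choose a separator $f$ of these two sets. It is also a separator of $(A,B)$, and $\varphi>t$ on $S=\{f=0\}$.

Since $\kappa(A,B)>c$, some $\mu\in P$ has $\mu(S)>c$. But then
\[
\int\varphi\,d\mu>\mu(S)\,t+(1-\mu(S))\,m\ge ct+(1-c)m=0,
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm:connected}
If $X$ is connected, then $w(A,B)=\kappa(A,B)$ for all disjoint closed sets $A,B\subset X$.
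\end{thm}
\begin{proof}
By Lemma \ref{lem:easy}(1), it remains to show that $w(A,B)\ge c$ for every rational number $c=p/q$ with $0<c<\kappa(A,B)$. Fix a closed neighborhood $O$ of $P$.

\medskip
\noindent\emph{Choice of constants.}
There are $\delta>0$ and a continuous map $\Psi:X\to\R^r$ such that, with $D=\{\int\Psi\,d\mu:\mu\in P\}$,
\begin{equation}\label{eq:tests}
\dist\Big(\int\Psi\,d\nu,\,D\Big)\le\delta\quad\Longrightarrow\quad\nu\in O.
\end{equation}
To see this, let $\Psi$ consist of the first $r$ terms of a dense sequence in $C(X)$, and let $\delta=1/r$. The conditions on the left then define closed sets that decrease to $P$, so one of them lies in $O$.

Extend $\Psi$ continuously to $Q$. Let $E$ be the convex hull of $\Psi(Q)$, and let $R$ be its diameter. For $e\in E$, let $\bar e$ be the nearest point of the compact convex set $D\subset E$, and put
\[
\varphi_e(y)=\langle e-\bar e,\ \Psi(y)-\bar e\rangle\qquad(y\in Q).
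\]
Then $\varphi_e\le R^2$, and $\int\varphi_e\,d\mu\le0$ for all $\mu\in P$.

Let $\eta=\delta^2/6$. By uniform continuity, there are points $e^1,\dots,e^k\in E$ and a continuous partition of unity $\lambda_1,\dots,\lambda_k$ on $E$ such that
\begin{equation}\label{eq:net}
\lambda_a(e)>0\quad\Longrightarrow\quad\max_Q|\varphi_e-\varphi_{e^a}|\le\eta.
\end{equation}
Fix a positive integer $M\ge2R^2/\delta^2$. Let $b\ge2(k+1)R^2/\eta$ be any positive integer, and put
\[
N=qbM,\qquad n=pbM=cN.
\]
For a connected open neighborhood $G$ of $X$ in $Q$, we shall construct a continuous map from $[0,1]^n$ into
\[
Y_G=\Big\{y\in\overline G^{\,N}:\dist\Big(\frac1N\sum_{i=1}^N\Psi(y_i),\,D\Big)\le\delta\Big\}.
\]
Note that none of the constants depends on $G$.

\medskip
\noindent\emph{One round.}
Apply Lemma \ref{lem:path} to $\varphi_{e^a}$ to obtain a point $z_a$ and a path $\gamma_a$ in $G$. Fix $x_*\in X$. Since $G$ is path connected, there are paths $\alpha_a:[0,2]\to G$ and $\beta_a:[0,1]\to G$ starting at $x_*$, with
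\[
\alpha_a(1+s)=\gamma_a(s)\quad(0\le s\le1),\qquad\beta_a(1)=z_a.
\]
Put $\Lambda_0=0$ and $\Lambda_a=\lambda_1+\dots+\lambda_a$. For $1\le j\le b$ and $e\in E$, define
\[
u_{j,a}(e)=\min\Big\{1,\ \max\big\{0,\ \min\{j-b\Lambda_{a-1}(e),\ b\Lambda_a(e)-j\}\big\}\Big\}.
\]
These functions are continuous. For given $j$ and $e$, at most one of them is positive, and $u_{j,a}(e)>0$ implies $\lambda_a(e)>0$. Put $u_j=\sum_au_{j,a}$. If $u_j(e)<1$, then $|j-b\Lambda_a(e)|<1$ for some $0\le a\le k$. Hence
\begin{equation}\label{eq:few}
\#\{j:u_j(e)<1\}\le2(k+1)\qquad(e\in E).
\end{equation}

A \emph{round} is a list of $b$ blocks, each consisting of $q$ points of $G$. It depends on a state $e\in E$ and on $p$ parameters $s_1,\dots,s_p\in[0,1]$ for each block. If $u=u_{j,a}(e)>0$, the $j$-th block is
\[
\alpha_a\big(u(1+s_1)\big),\ \dots,\ \alpha_a\big(u(1+s_p)\big),\ \underbrace{\beta_a(u),\ \dots,\ \beta_a(u)}_{q-p}.
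\]
If $u_j(e)=0$, all its points equal $x_*$. Since all the paths start at $x_*$, the round depends continuously on the state and the parameters.

When $u_{j,a}(e)=1$, the block consists of $p$ points of $\gamma_a$ and $q-p$ copies of $z_a$. By Lemma \ref{lem:path} and \eqref{eq:net}, the average of $\varphi_e$ over it is less than $2\eta$. Together with \eqref{eq:few}, this shows that the average $v\in E$ of $\Psi$ over the whole round satisfies
\begin{equation}\label{eq:round}
\langle e-\bar e,\ v-\bar e\rangle\le2\eta+\frac{2(k+1)R^2}{b}\le3\eta .
\end{equation}

\medskip
\noindent\emph{The cube.}
Divide the coordinates of $t\in[0,1]^n$ into $M$ groups of size $pb$, and fix $e_0\in D$. For $m=0,\dots,M-1$, form a round from the state $e_m$ and the $(m+1)$-st group of parameters. Let $v_{m+1}$ be the average of $\Psi$ over this round, and put
\[
e_{m+1}=\frac{me_m+v_{m+1}}{m+1}\in E.
\]
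The $M$ rounds together form a point $\Phi(t)\in G^N$, which depends continuously on $t$. The average of $\Psi$ over its coordinates is $e_M$.

We estimate $d_m=\dist(e_m,D)$ as in \cite{B}. By \eqref{eq:round},
\begin{align*}
(m+1)^2d_{m+1}^2&\le\big|m(e_m-\bar e_m)+(v_{m+1}-\bar e_m)\big|^2\\
&\le m^2d_m^2+6m\eta+R^2 .
\end{align*}
Summing over $m$ gives $d_M^2\le3\eta+R^2/M\le\delta^2$. Thus $\Phi(t)\in Y_G$.

Each parameter $t_i$ was assigned to one point in one block. Since $Y_G$ is invariant under permutations of coordinates, we may number that point $\Phi_i(t)$. Let $\omega_i(t)$ be the value of $u_j$ used for its block. Then $\omega_i$ is continuous, and
\begin{equation}\label{eq:faces}
\omega_i(t)=1\quad\Longrightarrow\quad
\begin{cases}
\Phi_i(t)\in A&\text{if }t_i=0,\\
\Phi_i(t)\in B&\text{if }t_i=1.
\end{cases}
\end{equation}
By \eqref{eq:few}, for each $t$ there are at most $2(k+1)n/b$ indices $i$ with $\omega_i(t)<1$.

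\medskip
\noindent\emph{The lower bound.}
Let $g:X^N[O]\to\Pi$ be a map to a polyhedron that distinguishes $(A,B)$. The open metric neighborhoods $G$ of $X$ in $Q$ are connected, because $X$ is connected. As their radius tends to zero, the compact sets $Y_G$ decrease to a compact set $Y$, which lies in $X^N[O]$ by \eqref{eq:tests}. Polyhedra are absolute neighborhood extensors, so $g|_Y$ extends to a neighborhood of $Y$ in $Q^N$. By compactness, for sufficiently small $G$ the extension is defined on $Y_G$ and still distinguishes $(A,B)$ there. Fix such a $G$, and let $\Phi$ be the corresponding map.

To account for the exceptional indices in \eqref{eq:faces}, put
\[
h(t)=\big(1-\omega_i(t),\ (1-\omega_i(t))\,t_i\big)_{1\le i\le n}\in[0,1]^{2n}.
\]
This vector has at most $4(k+1)n/b$ nonzero coordinates. So $h$ takes values in a skeleton $\Sigma$ of $[0,1]^{2n}$ of at most that dimension.

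We claim that no fiber of $(g\circ\Phi,h):[0,1]^n\to\Pi\times\Sigma$ meets two opposite faces. Suppose that $t$ and $t'$ lie in one fiber, with $t_i=0$ and $t_i'=1$. The equality $h(t)=h(t')$ forces $\omega_i(t)=\omega_i(t')=1$. By \eqref{eq:faces}, $\Phi_i(t)\in A$ and $\Phi_i(t')\in B$. Hence $g(\Phi(t))\ne g(\Phi(t'))$, a contradiction.

Lemma \ref{lem:lebesgue} now gives $\dim\Pi+\dim\Sigma\ge n$. Therefore
\[
\frac{\Wid_{A,B}X^N[O]}{N}\ge c\Big(1-\frac{4(k+1)}{b}\Big).
\]
Letting $b\to\infty$ and then taking the infimum over $O$, we obtain $w(A,B)\ge c$.
\end{proof}

Theorem \ref{minmax} follows from Theorem \ref{thm:connected}, Lemma \ref{lem:sbp} and Lemma \ref{lem:easy}(2).

\section{Small boundary property}\label{sec:sbp}

Let $(X,T)$ be any dynamical system. Collapsing each connected component of $X$ to a point gives a factor map $\sigma:X\to Z$, where $Z$ is compact, metrizable and zero-dimensional. We denote the induced homeomorphism by $T$ as well. A point or measure lies \emph{over} $C\subset Z$ if it is carried by $\sigma^{-1}(C)$.

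In the next three lemmas we fix disjoint closed sets $A,B\subset X$ with $w(A,B)=0$, and a number $\eta>0$. Separators refer to the pair $(A,B)$. If we choose one separator over each member of a finite clopen partition of $Z$, the choices combine to a separator.

\begin{lem}\label{lem:segments}
There is an integer $L\ge1$ such that for each $\ell>L$ one can find separators $f_{\ell,0},\dots,f_{\ell,\ell-1}$ with
\[
\#\{0\le j<\ell:f_{\ell,j}(T^jx)=0\}\le\eta\ell\qquad(x\in X).
\]
\end{lem}
\begin{proof}
Since $w(A,B)=0$, there is $\delta>0$ with $\Wid_{A,B}\SS_\ell(\delta)\le\eta\ell$ for all large $\ell$. For large $\ell$ this set contains the orbit segments of length $\ell$. We obtain a continuous map $g$ from $X$ to a polyhedron $\Pi$ of dimension $d\le\eta\ell$ such that $g(T^{-j}A)$ and $g(T^{-j}B)$ are disjoint for $0\le j<\ell$.

Choose piecewise linear functions $h_j$ on $\Pi$, negative on the first of these sets and positive on the second. Any $d+1$ of them map $\Pi$ to a nowhere dense subset of $\R^{d+1}$. After adding small generic constants, we may therefore assume that at most $d$ of them vanish at any point. Let $f_{\ell,j}$ be the truncation to $[-1,1]$ of a large multiple of $h_j\circ g\circ T^{-j}$.
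\end{proof}

\begin{lem}\label{lem:fiber}
For each periodic orbit $C\subset Z$, there is a separator $f$ such that $\mu(\{f=0\})<\eta$ for all invariant measures $\mu$ over $C$.
\end{lem}
\begin{proof}
Let $C$ have $m$ points. Then $\sigma^{-1}(C)$ has $m$ connected components, each invariant under $T^m$. Let $Y$ be one of them, and consider the map
\[
Y^N\to X^{mN},\qquad(y_i)_i\mapsto(T^jy_i)_{1\le i\le N,\ 0\le j<m}.
\]
If the empirical measure of $(y_i)$ is close to a $T^m$-invariant measure, that of its image is close to a $T$-invariant measure. Composing with this map shows that
\[
w(A\cap Y,B\cap Y)\le m\,w(A,B)=0,
\]
where the left side refers to the system $(Y,T^m)$. By Theorem \ref{thm:connected}, the pair $(A\cap Y,B\cap Y)$ has a separator on $Y$ whose zero set has capacity less than $\eta$ for $T^m$.

Choose such a function on each of the $m$ components. Extend it by $-1$ on $A$ and by $1$ on $B$, and then to $X$ by Tietze's theorem. Every $T$-invariant measure over $C$ is an average of $T^m$-invariant measures on the components, so this separator works.
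\end{proof}

\begin{lem}\label{lem:periodic}
Let $L\ge1$, and let $Z_0\subset Z$ be the set of periodic points of period at most $L$. There are a separator $f_*$, a clopen set $V\supset Z_0$ and an integer $L_1$ with the following property. Every orbit segment of length $\ell\ge L_1$ lying over $V$ meets $\{f_*=0\}$ at most $\eta\ell$ times.
\end{lem}
\begin{proof}
If $Z_0$ is empty, take $V=\emptyset$ and any separator. Otherwise, upper semicontinuity shows that the conclusion of Lemma \ref{lem:fiber} persists for invariant measures over a neighborhood of $C$. Since $T^{L!}$ is the identity on $Z_0$, each orbit in $Z_0$ has arbitrarily small invariant clopen neighborhoods in $Z_0$. By compactness, $Z_0$ has a finite partition into invariant relatively clopen sets, each with a separator that works for all invariant measures over it. Extend this partition to a clopen partition of $Z$, and combine the separators into $f_*$. Then
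\begin{equation}\label{eq:overZ0}
\mu(\{f_*=0\})<\eta\quad\text{for every invariant measure $\mu$ over $Z_0$.}
\end{equation}

Take clopen sets $V_n$ decreasing to $Z_0$. If the lemma failed, there would be orbit segments over $V_n$, with lengths tending to infinity, that meet $\{f_*=0\}$ with frequency greater than $\eta$. A limit of their empirical measures would contradict \eqref{eq:overZ0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The small boundary property implies $\smdim(X,T)=0$ by Lemmas \ref{lem:sbp} and \ref{lem:easy}. Conversely, suppose $\smdim(X,T)=0$. Fix disjoint closed sets $A,B$ and $\eta>0$. Then $w(A,B)=0$, and by Lemma \ref{lem:sbp} it suffices to show that $\kappa(A,B)\le2\eta$.

Take $L$ from Lemma \ref{lem:segments}, and then $f_*$, $V$ and $L_1$ from Lemma \ref{lem:periodic}. Krieger's marker lemma \cite{K} gives a clopen set $U\subset Z$ with
\begin{equation}\label{eq:krieger}
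U\cap T^jU=\emptyset\quad(0<j\le L),\qquad Z\setminus V\subset\bigcup_{|j|\le L}T^jU.
\end{equation}
Explicitly, cover the compact set $Z\setminus V$ by finitely many clopen sets satisfying the first condition. Add them in turn, each time deleting the points that lie within $L$ steps of the set already built.

Choose an integer
\[
L_2\ge\max\{L_1+2L+2,\ (2L+2)/\eta\}.
\]
The visits of $T^n\sigma(x)$ to $U$ divide the orbit of $x$ into gaps. A gap begins at a visit and ends just before the next one, and it may be infinite. Every gap has length greater than $L$. If $x$ occupies position $j\in\{0,\dots,\ell-1\}$ in a gap of length $\ell\le L_2$, put $f(x)=f_{\ell,j}(x)$. Otherwise put $f(x)=f_*(x)$. These cases are determined by a finite clopen partition of $Z$, so $f$ is a separator.

We count the zeros of $f$ along an orbit. A complete gap of length $\ell\le L_2$ contains at most $\eta\ell$ zeros, by Lemma \ref{lem:segments}. Now consider an interval of length $\ell>L_2$ contained in a gap. On it we have $f=f_*$. After deleting $L+1$ points at each end, we are left with a segment of length at least $L_1$, which lies over $V$ by \eqref{eq:krieger}. So the interval contains at most $\eta\ell+2L+2\le2\eta\ell$ zeros.

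Any orbit segment consists of complete gaps and at most two further pieces, each contained in a gap. It follows that
\[
\#\{0\le j<n:f(T^jx)=0\}\le2\eta n+2L_2\qquad(x\in X,\ n\ge1).
\]
Integrating against an invariant measure, dividing by $n$ and letting $n\to\infty$, we get $\Capa(\{f=0\})\le2\eta$.
\end{proof}

\section{Marker property}\label{sec:marker}

The following lemma is known (see \cite[Section 7]{S1} and \cite{TTY}). We include its short proof.

\begin{lem}\label{lem:marker}
An aperiodic system with the small boundary property has the marker property.
\end{lem}
\begin{proof}
Given $N$, cover $X$ by open sets $U_1,\dots,U_m$ with small boundaries such that $U_i\cap T^jU_i=\emptyset$ for $0<j\le N$. Put $V_0=\emptyset$ and
\[
V_i=V_{i-1}\cup\Big(U_i\setminus\bigcup_{|j|\le N}T^j\overline{V_{i-1}}\Big).
\]
Then $V=V_m$ is open, has small boundary, and is disjoint from $T^jV$ for $0<j\le N$. Moreover $X=\bigcup_{|j|\le N}T^j\overline V$. The closed invariant set $X\setminus\bigcup_{j\in\Z}T^jV$ is therefore small. It supports no invariant probability measure, so it is empty.
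\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
If $\smdim(X,T)=0$, apply Theorem \ref{main} and Lemma \ref{lem:marker}. Conversely, the marker property gives $\dim(X,T)=\mdim(X,T)=0$, and Proposition \ref{prop:compare} applies.
\end{proof}

It is shown in \cite{O} that a system without the marker property has a subsystem of zero mean dimension without the marker property. Together with Corollary \ref{cor:intro}, this gives a criterion in any mean dimension.

\begin{cor}
An aperiodic system has the marker property if and only if $\smdim(Y,T)=\mdim(Y,T)$ for every subsystem $Y$.
\end{cor}
\begin{proof}
The marker property passes to subsystems, where it makes all three quantities in Proposition \ref{prop:compare} equal. If it fails, the subsystem provided by \cite{O} has zero mean dimension, and it has positive shuffled mean dimension by Corollary \ref{cor:intro}.
\end{proof}

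\section{Open problem}\label{sec:open}

By Theorem \ref{main} and \cite[Theorem 5.1]{M}, shuffled mean dimension and dynamical dimension vanish together. Their positive values can differ. If $T$ is the identity, then $\SS_N(\delta)=X^N$, so $\smdim(X,T)\le\frac12\dim X^2$, whereas $\dim(X,T)=\dim X$. Boltyanskii's compacta, for which $\dim X^2<2\dim X$, therefore give a strict inequality.

\begin{problem}
Do shuffled mean dimension and dynamical dimension agree for minimal actions of countable groups?
\end{problem}

Theorem \ref{minmax} allows any countable group but requires a connected space. Our treatment of disconnected spaces uses the structure of $\Z$.

\begin{problem}
Does Theorem \ref{main} hold for all actions of countable groups that preserve a probability measure?
\end{problem}

Finally, we do not know whether minimality can replace the marker property for a general amenable group.

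\begin{problem}
Let a countably infinite amenable group act freely and minimally with zero mean dimension. Must the shuffled mean dimension be zero?
\end{problem}

For connected spaces, Theorem \ref{minmax} shows that this is equivalent to the open question of whether such an action has the small boundary property.

\end{document}
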